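# A sharp stability theorem for the modal-Hamiltonian interpretation of quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract**

Our purpose is to remove the hypothesis of exact conservation from the modal-Hamiltonian solution of the measurement problem. We allow the pointer not to commute with the Hamiltonian, the interaction not to end, and the spectra of different outcomes to overlap. We prove that, averaged over uncontrolled energy offsets, the probability that the actualized energy misreads the pointer is at most $\sqrt{t_H/\tau}$ for every state. Here $t_H$ is the Heisenberg time and $\tau$ the golden-rule lifetime of the pointer. The bound follows from a non-perturbative inequality with a sharp constant, and no interpretation whose definite properties are constants of motion can improve it by more than a factor of four. We also treat a single stray field, and a macroscopic magnet under extensive perturbations.

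*Keywords*: Modal interpretation; Hamiltonian; Quantum measurement; Stability; Spectral averaging; Thouless criterion.

## 1. Introduction

A realist interpretation without collapse must say which observables possess values, and it must show that the readings of instruments are among them. Since no instrument is perfect, the second task has to be accomplished under hypotheses that tolerate imperfection.

In the modal-Hamiltonian interpretation of Lombardi and Castagnino (2008), the definite-valued observables of an elemental closed system are the functions of its Hamiltonian. Their main result is that the pointer has a definite value however badly it is correlated with the measured observable. That result rests on three exact assumptions:

- The interaction vanishes at the end of the measurement.
- The pointer commutes with the Hamiltonian of the apparatus.
- The pointer does not split any eigenspace of that Hamiltonian.

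We shall drop all three and leave the Actualization Rule unchanged. In their place we assume that the energies of the different pointer positions are not finely tuned. Let $\varepsilon$ be the coupling between pointer positions, $\Delta$ the range of their energy offsets, and $\mathcal N$ the number of levels swept past a given energy by those offsets. We shall show that the mean probability of a wrong reading is at most

$$2\pi\,\varepsilon\sqrt{\mathcal N}/\Delta ,$$

and that this order cannot be improved. The result therefore determines how much non-conservation the interpretation can tolerate in general.

## 2. Why stability?

The first modal interpretations extracted the definite properties from the state. They were criticized because a slightly imperfect measurement can change those properties drastically (Albert & Loewer, 1990; Bacciagaluppi & Hemmo, 1996). A rule based on the Hamiltonian avoids this objection. It has since been related to decoherence (Ardenghi et al., 2009), given a Galilean-invariant form (Lombardi, Castagnino & Ardenghi, 2010), and supplied with a state-independent criterion of reliability (Lombardi, Fortin & López, 2015).

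In these developments the definiteness of the pointer still comes from exact commutation. However, the eigenvectors of a Hamiltonian are also sensitive to perturbations. Lombardi and Castagnino (2008, Section 6.5) suggest that the experimenter can make the disturbing terms small, but give no estimate of how small they must be.

The usual estimates (Davis & Kahan, 1970) require $\varepsilon$ to be smaller than the gap between the spectra of different outcomes. For interlaced spectra this means, at best, $\varepsilon\ll\Delta/\mathcal N$. Three other lines of work are close to ours:

- A small asymmetry can localize the low-lying states of a double well (Jona-Lasinio, Martinelli & Scoppola, 1981). Landsman and Reuvers (2013) applied this idea to measurement.
- Yin, Nandkishore and Lucas (2024) use random detuning to localize all the low-energy eigenstates of certain systems of $N$ spins. They exclude every resonance, which calls for tunnelling amplitudes below $2^{-2N}$, the inverse square of the dimension.
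- Thouless (1974) argued that localization is decided by comparing an escape rate with a level spacing. Thresholds of this type have been proved for random-matrix ensembles, with either random couplings (von Soosten & Warzel, 2017) or Wigner diagonal blocks (Stone, Yang & Yin, 2025; Fan et al., 2025).

Our condition $\varepsilon\ll\Delta/\sqrt{\mathcal N}$ is the one that Thouless's argument suggests. What is new, to our knowledge, is its proof for arbitrary deterministic blocks and couplings, for every state, with one random number per outcome and with a sharp constant.

## 3. Structure and content of the measurement model

### 3.1 Formal structure

We set $\hbar=1$. The closed system comprises the measured system, the apparatus and whatever interacts with them. The pointer is $R=\sum_{i=1}^K r_iP_i$, where the $P_i$ are orthogonal projectors with sum $1$. We write $Q_i=1-P_i$.

> **MP1 (Hamiltonian):** $H=H^0+V$, where $H^0$ is self-adjoint, has compact resolvent and commutes with every $P_i$, and $V$ is bounded and self-adjoint with $P_iVP_i=0$.

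Every Hamiltonian in finite dimension has this form, with $H^0=\sum_iP_iHP_i$.

> **MP2 (State):** The state $\rho$ is supported in the spectral projector $\Pi$ of $H^0$ for a closed interval $J$. The *coupling* is $\varepsilon=\max_i\|VP_i\Pi\|$.

The choice $J=\mathbb R$ admits every state and gives $\varepsilon=\max_i\|[H,P_i]\|$.

> **MP3 (Offsets):** The actual Hamiltonian is $H_\lambda=H+\sum_i\lambda_iP_i$, where the $\lambda_i$ are independent and uniform on $[0,\Delta]$. If $K=2$, one may instead fix $\lambda_1=0$.

We denote the mean over offsets by $\mathbb E$. The state is independent of the offsets unless we say otherwise.

Fix an outcome $i$ and subtract $\lambda_i$ times the identity, which changes no eigenprojector. After conditioning on all the random offsets but one, the Hamiltonian takes the form

$$H'+\mu Q_i,\qquad H'P_i=HP_i, \tag{3-1}$$

with $\mu$ uniform on an interval of length $\Delta$. For independent offsets, $H'=H+\sum_{j\ne i}\lambda_jP_j$ and $\mu=-\lambda_i$. For a single offset, $H'=H$ and $\mu=\pm\lambda_2$. We shall call (3-1) a *sweep*.

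Let $b\in(0,\infty]$. We denote by $\mathcal N$ any upper bound on the number of non-constant energy levels that pass through $E$ during a sweep, valid for all sweeps and almost all $E$ within distance $b$ of $J$. If $J=\mathbb R$ we take $b=\infty$. Section 4 will show that two choices are always admissible:

- the largest rank of the $Q_i$;
- the largest number of eigenvalues of $H$ in $[E-\Delta,E+\Delta]$, for such $E$.

### 3.2 Physical content

Each apparatus has a single time-independent Hamiltonian $H_\lambda$. The average over $\lambda$ only expresses the absence of fine tuning. Some such assumption is unavoidable: for $H=\varepsilon\sigma_x$ and $R=\sigma_z$, the energy says nothing about the pointer, however small $\varepsilon>0$ may be.

The parameters combine into two times,

$$t_H=\frac{2\pi\mathcal N}{\Delta},\qquad \tau=\frac{\Delta}{2\pi\varepsilon^2}. \tag{3-2}$$

The first is the Heisenberg time of a spectrum with density $\mathcal N/\Delta$. The second is the lifetime given by Fermi's golden rule when the detuning is spread over $\Delta$. The golden rule explains this name but is not used in the proofs.

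Let $\Theta_E$ be the eigenprojectors of $H_\lambda$. From the interpretation we need only that the total energy is definite-valued, with propensities $\mathrm{Tr}(\rho\Theta_E)$.

> **Definition (Actual pointer):** Assign each eigenvalue $E$ to the least $i$ that maximizes $\mathrm{Tr}(\Theta_EP_i)$, and let $G_i$ be the sum of the $\Theta_E$ assigned to $i$. The *actual pointer* is $\tilde R=\sum_ir_iG_i$.

The actual pointer is a function of $H_\lambda$. It is therefore definite-valued and exactly conserved, and it does not depend on the state. The question is whether it agrees with $R$.

Write $\overline X=\sum_E\Theta_EX\Theta_E$ for the infinite-time average of an observable $X$, and define

$$\delta=\sum_i\mathrm{Tr}\big[P_i\rho P_i(1-G_i)\big],\qquad \ell=\sum_i\mathrm{Tr}\big[P_i\rho P_i\,\overline{Q_i}\big]. \tag{3-3}$$

The *misreading probability* $\delta$ is the weight that the components $P_i\rho P_i$ give to a different value of $\tilde R$. The *leak* $\ell$ is the weight with which they are found at another pointer position in the long run. No collapse is assumed: we shall see that these numbers control $G_i-P_i$ on $\rho$ itself.

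## 4. The stability of the actualization rule

### 4.1 Energy levels under a sweep

Let $H'$ be self-adjoint with compact resolvent, and let $B$ be bounded and self-adjoint. By Rellich's theorem, $H'+\mu B$ has a complete orthonormal system of eigenvectors $\varphi_n(\mu)$, with eigenvalues $E_n(\mu)$, all analytic for real $\mu$ (Kato, 1976, Theorem VII.3.9). The functions $E_n$ are what we call *levels*.

> **Lemma 1:** (i) $E_n'(\mu)=\langle\varphi_n|B|\varphi_n\rangle$.
> (ii) If $m\ne n$ and $E_m(\mu)=E_n(\nu)$, then $\langle\varphi_m(\mu)|B|\varphi_n(\nu)\rangle=0$.

*Proof.* Differentiating the eigenvalue equation gives

$$\langle\varphi_m|B|\varphi_n\rangle=E_n'\delta_{mn}+(E_n-E_m)\langle\varphi_m|\varphi_n'\rangle .$$

This proves (i), and also (ii) when $\mu=\nu$. If $\mu\neq\nu$, the two eigenvalue equations give $(\mu-\nu)\langle\varphi_m(\mu)|B|\varphi_n(\nu)\rangle=0$. ∎

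When $B$ is a projector $Q$, it follows that

$$\overline Q=\sum_nq_n|\varphi_n\rangle\langle\varphi_n|,\qquad q_n=\|Q\varphi_n\|^2=E_n'\in[0,1]. \tag{4-1}$$

Two levels either coincide identically or meet on a discrete set. Hence, except for countably many $\mu$, each $\Theta_EQ\Theta_E$ is a multiple of $\Theta_E$.

Lemma 1 also justifies the second choice of $\mathcal N$. For independent offsets, a level that passes through $E$ lies in $[E,E+\Delta]$ at $\mu=0$, and switching off the other offsets lowers it by at most $\Delta$. For a single offset, the level moves by at most $\Delta$ from its value for $H$.

### 4.2 The basic inequality

> **Theorem 1:** Let $H'$ satisfy MP1 for two projectors $P$ and $Q=1-P$. Let $A=PH'P$ on the range of $P$, and let $\Pi_0$ be a spectral projector of $A$ with $\|QH'\Pi_0\|\le\varepsilon$. Let $\xi(E)$ be the number of non-constant levels of $H'+\mu Q$ that take the value $E$ for $\mu$ in a bounded interval $\Lambda$. Then, for every $\psi=\Pi_0\psi$,
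>
> $$\int_\Lambda\langle\psi|\overline Q|\psi\rangle\,d\mu\;\le\;\int_{\xi(E)>0}\Big\langle\psi\Big|\frac{\varepsilon^2}{(A-E)^2+\varepsilon^2/\xi(E)}\Big|\psi\Big\rangle\,dE . \tag{4-2}$$
>
> In particular, if $Q$ has finite rank,
>
> $$\int_{\mathbb R}P\,\overline Q\,P\,d\mu\;\le\;\pi\,\|[H',P]\|\,\sqrt{\operatorname{rank}Q}\;P . \tag{4-3}$$

The first step of the proof exchanges the offset for the energy. This is the method of spectral averaging (Wegner, 1981; Combes & Hislop, 1994; Aizenman et al., 2006). The square root and the sharp constant come from the remaining steps.

*Proof.* **Change of variable.** Constant levels contribute nothing to (4-1). Every other level is strictly increasing, with $dE=q_n\,d\mu$. Therefore

$$\int_\Lambda\langle\psi|\overline Q|\psi\rangle\,d\mu=\int dE\sum_{n\in C(E)}|\langle\psi|\varphi_n\rangle|^2 . \tag{4-4}$$

Here $C(E)$ is the finite set of the $\xi(E)$ levels that pass through $E$, and each $\varphi_n$ is evaluated at the offset where it does so. We may discard the countably many $E$ in the spectrum of $A$.

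**Geometry at fixed energy.** For the remaining $E$ we have $q_n>0$, since otherwise $\varphi_n$ would be an eigenvector of $A$. By Lemma 1(ii), the vectors $w_n=Q\varphi_n/\sqrt{q_n}$, $n\in C(E)$, are orthonormal. In particular, $\xi(E)\le\operatorname{rank}Q$.

Applying $\Pi_0$ to the eigenvalue equation eliminates the offset:

$$\Pi_0\varphi_n=-\sqrt{q_n}\,\Gamma w_n,\qquad \Gamma=(A-E)^{-1}\Pi_0H'Q .$$

Since $\|Q\varphi_n\|^2+\|\Pi_0\varphi_n\|^2\le1$, we have $q_n\le(1+\|\Gamma w_n\|^2)^{-1}$. Put $X_n=\Gamma|w_n\rangle\langle w_n|\Gamma^\dagger$ and $f(x)=x/(1+x)$. As $X_n$ has rank at most one,

$$\Pi_0|\varphi_n\rangle\langle\varphi_n|\Pi_0=q_nX_n\le\frac{X_n}{1+\|\Gamma w_n\|^2}=f(X_n). \tag{4-5}$$

In turn, orthonormality gives

$$\sum_{n\in C(E)}X_n\le\Gamma\Gamma^\dagger\le\varepsilon^2(A-E)^{-2}\Pi_0 . \tag{4-6}$$

**Concavity.** Inversion is convex and order-reversing on positive invertible operators. Hence $f(X)=1-(1+X)^{-1}$ is concave and order-preserving on positive operators. With $\xi=\xi(E)$,

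$$\sum_{n\in C(E)}f(X_n)\le\xi\,f\Big(\frac1\xi\sum_nX_n\Big)\le\xi\,f\Big(\frac{\varepsilon^2\,\Pi_0}{\xi\,(A-E)^2}\Big)=\frac{\varepsilon^2\,\Pi_0}{(A-E)^2+\varepsilon^2/\xi}.$$

Together with (4-4) and (4-5), this proves (4-2).

For (4-3), take $\Pi_0=P$, replace $\xi$ by $n=\operatorname{rank}Q$, let $\Lambda$ increase to $\mathbb R$, and use

$$\int_{\mathbb R}\frac{\varepsilon^2\,dE}{(a-E)^2+\varepsilon^2/n}=\pi\varepsilon\sqrt n . \tag{4-7}$$

∎

## 5. The quantum measurement problem

We keep the division of a measurement into preparation (Stage I), correlation (Stage II) and reading (Stage III). Stage II may be ideal, imperfect or disturbing: it only has to deliver a state $\rho$ satisfying MP2. In Stage III the Hamiltonian is $H_\lambda$, which includes all the residual interactions.

### 5.1 Definite readings

> **Theorem 2 (Stability):** Under MP1–MP3,
>
> $$\mathbb E\,\ell\le\beta,\qquad \mathbb E\,\delta\le2\beta,\qquad\text{where}\quad\beta=\frac12\sqrt{\frac{t_H}{\tau}}+\frac1{\pi\tau b}. \tag{5-1}$$
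>
> In particular, with $J=\mathbb R$, every state satisfies $\mathbb E\,\delta\le\sqrt{t_H/\tau}$.

*Proof.* Apply Theorem 1 to the sweep (3-1), with $\Pi_0=P_i\Pi$. Consider an eigenvalue $a\in J$ of $A$. By (4-7), the region $|E-a|\le b$ contributes at most $\pi\varepsilon\sqrt{\mathcal N}$ to (4-2). Elsewhere the integrand is at most $\varepsilon^2/(a-E)^2$, which contributes at most $2\varepsilon^2/b$. Dividing by $\Delta$, we obtain

$$\mathbb E\,\mathrm{Tr}\big[P_i\rho P_i\overline{Q_i}\big]\le\beta\,\mathrm{Tr}(\rho P_i).$$

Summation over $i$ gives the first bound.

For almost all offsets, each $\Theta_EQ_i\Theta_E$ equals $q\,\Theta_E$ for some number $q$. If $E$ is not assigned to $i$, then $\mathrm{Tr}(\Theta_EP_i)\le\frac12\mathrm{Tr}\,\Theta_E$, so $q\ge\frac12$. Thus $1-G_i\le2\overline{Q_i}$, and $\delta\le2\ell$. ∎

The bound does not depend on the number of outcomes. When $V=0$ it vanishes, and we recover the exact conclusion of Lombardi and Castagnino for almost all offsets, with no separate hypothesis on degeneracies.

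### 5.2 Propensities and permanence

On the uncollapsed state, the discrepancy between the two pointers at time $t$ of Stage III is

$$\chi(t)=\sum_j\mathrm{Tr}\big[\rho(t)(G_j-P_j)^2\big].$$

> **Corollary 1:** For almost all offsets, $\chi(0)\le(K+1)\delta$, and the infinite-time average of $\chi$ is at most $2K\ell$. The propensities of the actual readings satisfy
>
> $$\mathbb E\sum_j\Big(\sqrt{\mathrm{Tr}\rho G_j}-\sqrt{\mathrm{Tr}\rho P_j}\Big)^2\le2(K+1)\beta . \tag{5-2}$$

*Proof.* For the bounds on $\chi$ it suffices to consider a pure state $\psi$. The vector $(G_j-P_j)\psi$ is the difference of the orthogonal vectors $G_jQ_j\psi$ and $(1-G_j)P_j\psi$. The squared norms of the latter add up to $\delta$. For the former,

$$\sum_j\|G_jQ_j\psi\|^2=\Big\|\sum_{i\ne j}G_jP_i\psi\Big\|^2=\Big\|\sum_i(1-G_i)P_i\psi\Big\|^2\le K\delta .$$

The time average of $\sum_j(G_j-P_j)^2$ is $2Y$, with $Y=\sum_jG_j\overline{Q_j}$. By the definition of the $G_j$, we have $0\le Y\le\overline{Q_i}$ for every $i$. Hence $\langle\psi|Y|\psi\rangle\le K\sum_i\langle P_i\psi|Y|P_i\psi\rangle\le K\ell$.

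Finally, the triangle inequality for the Hilbert–Schmidt norms of $G_j\rho^{1/2}$ and $P_j\rho^{1/2}$ bounds the sum in (5-2) by $\chi(0)$. ∎

Two remarks complete the account.

(a) *One apparatus serves for all inputs.* Suppose that the measured system has dimension $d_S$ and that the initial state of the apparatus is fixed. Every input is dominated by $d_S$ times the maximally mixed input, and $\delta$ is a positive linear functional of the input. So, if MP2 holds for all inputs, $\mathbb E\,\sup\delta\le2d_S\beta$, where the supremum runs over the inputs.

(b) *The offsets may already act during Stage II.* Let $J=\mathbb R$, and let Stage II last a time $t_1$. Along a sweep, a pure initial state is taken to a vector $\psi(\mu)$ with $\|\psi'(\mu)\|\le t_1$, by Duhamel's formula. For any $\nu$ in the sweep interval $\Lambda$,

$$\|\overline{Q_i}^{\,1/2}P_i\psi(\mu)\|\le\|\overline{Q_i}^{\,1/2}P_i\psi(\nu)\|+\int_\Lambda\|\overline{Q_i}^{\,1/2}P_i\psi'(s)\|\,ds ,$$

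where $\overline{Q_i}$ is evaluated at $\mu$. The vectors $\psi(\nu)$ and $\psi'(s)$ do not depend on $\mu$. By Theorem 2 and Minkowski's inequality, the root mean square over $\mu$ is at most $\sqrt\beta\,(\|P_i\psi(\nu)\|+t_1\Delta)$. Squaring, averaging and summing over $i$, we find that (5-1) holds with $\beta$ multiplied by $(1+\sqrt K\,t_1\Delta)^2$.

### 5.3 A single stray field

MP3 shifts all the states of an outcome by the same amount. A uniform magnetic field, for instance, does not act in this way. For sufficiently mixed states we can dispense with that feature, at the price of a logarithm. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

> **Theorem 3:** Let the dimension $D\ge2$ be finite. Let $F$ be self-adjoint and commute with the $P_i$, and let its spectra on their ranges lie in intervals at mutual distance at least $1$. Replace $H_\lambda$ by $H_h=H+hF$, with $h$ uniform on an interval of length $\Delta$. Put $v=\|V\|_2/\sqrt D\le\max_i\|[H,P_i]\|$ and $L=\lceil2\log_2D\rceil$. If $\rho\le\kappa/D$, where $\rho$ may depend on $h$, then
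>
> $$\mathbb E\,\delta\le1400\,\kappa\,v\sqrt{DL}/\Delta . \tag{5-3}$$

*Proof.* We may assume $v>0$; for $v=0$ the estimate of $n(w)$ below shows that different outcomes almost surely share no eigenvalue.

**Averaging.** Put $X=H^0+hF$ and $g=\|V\|_2^2/\Delta$. Take an eigenbasis of $X$ adapted to the $P_i$, with eigenvalues $x_a$. Let $V(w)$ retain the entries of $V$ with $|x_a-x_{a'}|\le w$. Let $n(w)$ count the ordered pairs $(a,a')$ that satisfy this inequality and belong to different outcomes.

For $i\ne j$, consider the self-adjoint map $Y\mapsto[X,Y]$ on the Hilbert–Schmidt space of operators $Y=P_iYP_j$. Its derivative with respect to $h$ is $B=[F,\cdot\,]$, and either $B\ge1$ or $B\le-1$. By Lemma 1, its levels have slopes of modulus at least $1$, and the vectors $|B|^{1/2}\varphi_n/|E_n'|^{1/2}$ at a fixed energy are orthonormal. Changing variable as in (4-4), we get

$$\int dh\sum_{|E_n|\le w}|\langle\varphi_n,Y\rangle|^2\le2w\,\langle Y,|B|^{-1}Y\rangle\le2w\|Y\|_2^2 .$$

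Also, each level stays in $[-w,w]$ on an $h$-interval of length at most $2w$. Summing over the blocks,

$$\mathbb E\|V(w)\|_2^2\le2wg,\qquad\mathbb E\,n(w)\le2wD^2/\Delta . \tag{5-4}$$

**A distance.** Put $\eta=v\sqrt{L/D}$. For Hermitian $Y,Z$ with eigenbases $|y\rangle,|z\rangle$, define

$$\mathrm d(Y,Z)^2=\frac\eta2\int_0^\infty e^{-\eta t}\|e^{itY}-e^{itZ}\|_2^2\,dt=\sum_{y,z}|\langle y|z\rangle|^2\frac{(y-z)^2}{(y-z)^2+\eta^2}. \tag{5-5}$$

The integral shows that $\mathrm d$ obeys the triangle inequality. Moreover, for unitary $U$,

$$\mathrm d(Y,Z)\le\frac{\|Y-Z\|_2}\eta,\qquad\mathrm d(Y,Z)^2\le\frac{\|Y-Z\|_1}\eta,\qquad\mathrm d(Y,UYU^\dagger)\le\sqrt2\,\|U-1\|_2 . \tag{5-6}$$

The first bound follows from the sum in (5-5). The second follows from $\|e^{itY}-e^{itZ}\|_2^2\le2\|e^{itY}-e^{itZ}\|_1\le2t\|Y-Z\|_1$. The third follows from $\|[U,e^{itY}]\|_2\le2\|U-1\|_2$.

**Removing the coupling.** We use rotations of the type introduced by Schrieffer and Wolff (1966), ordered from large to small energy differences as in Głazek and Wilson (1993). Let $w_k=2^k\eta$ and $V_k=V(w_k)$ for $k\ge0$. Define the anti-Hermitian matrix $S_k$ by dividing each non-zero entry $(a,a')$ of $V_{k+1}-V_k$ by $x_a-x_{a'}$. Then $[S_k,X]=V_k-V_{k+1}$ and $\|S_k\|_2\le\|V_{k+1}\|_2/w_k$.

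Writing $\alpha_s(Y)=e^{sS_k}Ye^{-sS_k}$, we obtain $\alpha_1(X+V_{k+1})=X+V_k+Z_k$, where

$$Z_k=(\alpha_1-\mathrm{id})(V_{k+1})-\int_0^1(\alpha_s-\mathrm{id})(V_{k+1}-V_k)\,ds .$$

Since $\|\alpha_s(Y)-Y\|_1\le2s\|S_k\|_2\|Y\|_2$, we have $\|Z_k\|_1\le3\|S_k\|_2\|V_{k+1}\|_2$. With (5-4),

$$\mathbb E\|S_k\|_2^2\le4g/w_k,\qquad\mathbb E\|Z_k\|_1\le12g,\qquad\|Z_k\|_2\le3\|V\|_2\|S_k\|_2 . \tag{5-7}$$

Only finitely many $S_k$ are non-zero. For $U=e^{S_0}e^{S_1}\cdots$ we have $\|U-1\|_2\le\sum_k\|S_k\|_2$ and

$$UH_hU^\dagger=X+V_0+\sum_kZ_k',$$

where $Z_k'$ is unitarily equivalent to $Z_k$.

Put $u=\sqrt{g/\eta}$. By (5-4), (5-6) and (5-7), the contributions to the root mean square of $\mathrm d(H_h,X)$ are at most:

- $9.7\,u$ from the rotation $U$;
- $\sqrt2\,u$ from $V_0$;
- $\sqrt{12L}\,u$ from the $Z_k'$ with $k<L$, estimated together in trace norm;
- $20.5\,u$ from the $Z_k'$ with $k\ge L$, estimated in Hilbert–Schmidt norm using $\|V\|_2/\eta\le D\le2^{L/2}$.

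As $L\ge2$, this gives $\mathbb E\,\mathrm d(H_h,X)^2\le26^2Lg/\eta$.

**Reading the pointer.** Assign each eigenvalue of $H_h$ to the outcome of a nearest $x_a$, and call the resulting projectors $G_i'$. If no eigenvalue of $X$ belonging to another outcome lies within $2\eta$ of $x_a$, then all the eigenvalues of $H_h$ within $\eta$ of $x_a$ receive the outcome of $a$. Hence, by (5-5),

$$\sum_i\mathrm{Tr}\big[P_i(1-G_i')\big]\le n(2\eta)+2\,\mathrm d(H_h,X)^2 .$$

The actual pointer minimizes the left-hand side among all assignments. Since $P_i\rho P_i\le\kappa P_i/D$,

$$\mathbb E\,\delta\le\frac\kappa D\Big(\frac{4\eta D^2}\Delta+\frac{1352\,Lg}\eta\Big)=1356\,\kappa\,\frac{v\sqrt{DL}}\Delta .$$

∎

## 6. Upstairs: a macroscopic apparatus

For a macroscopic body $\mathcal N$ is exponentially large, so we must check that Theorem 2 is not empty. We use a Curie–Weiss magnet, a standard model of a pointer (Allahverdyan, Balian & Nieuwenhuizen, 2013).

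Take an odd number $N\ge4k$ of spins, with $m=N^{-1}\sum_r\sigma_z^{(r)}$, together with further degrees of freedom of dimension $D_0$, which include the measured system. Let $P_1$ and $P_2$ project on $m>0$ and $m<0$, and let

$$H=N(1-m^2)+W,\qquad\|W\|\le gN,\qquad g=4^{-k-2}. \tag{6-1}$$

The self-adjoint perturbation $W$ is arbitrary, except that it changes the number of up spins by at most $k\ge1$. This covers transverse fields, $k$-body interactions and a permanent coupling to the measured system. The norm of $[H,P_1]$ may be proportional to $N$.

> **Corollary 2:** For (6-1) with the offsets of MP3, every state supported in $H^0\le N/2$ satisfies
>
> $$\mathbb E\,\delta\le2\cdot4^k\sqrt{D_0}\;\frac N\Delta\;2^{-N/(4k)} . \tag{6-2}$$

*Proof.* We estimate $\varepsilon$ by decay under the barrier, an argument of the kind used by Yin et al. (2024). The two outcomes are treated alike. Let $A=P_1HP_1$ and $\Pi_1=P_1\Pi$, and let $C_j$ project on $0<m\le\frac12-2kj/N$.

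On the range of $C_j$ we have $C_jAC_j\ge(\frac34-g)N$, whereas $A\le N/2$ on the range of $\Pi_1$. For $j\ge1$, the operator $Y=C_j\Pi_1$ between these ranges satisfies

$$(C_jAC_j)Y-YA=-C_jW(C_{j-1}-C_j)\Pi_1=:Z .$$

Therefore $Y=\int_0^\infty e^{-sC_jAC_j}Ze^{sA}\,ds$, and

$$\|C_j\Pi_1\|\le\frac g{\frac14-g}\,\|C_{j-1}\Pi_1\|\le\theta\,\|C_{j-1}\Pi_1\|,\qquad\theta=2^{-2k-1}.$$

Only states with $m\le2k/N$ are coupled to the other outcome. They lie in the range of $C_j$ for $j=\lfloor N/(4k)\rfloor-1$. Consequently

$$\varepsilon\le gN\theta^{N/(4k)-2}=4^{k-1}N\,2^{-N/2}\,2^{-N/(4k)} .$$

Now apply Theorem 2 with $\mathcal N=2^ND_0$ and $b=\infty$. ∎

The energy window reaches half the height of the barrier and contains exponentially many states. For fixed $k$ and $D_0$, the error remains exponentially small even if the offsets are confined to the exponentially small range $\Delta=2^{-N/(8k)}$.

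## 7. Downstairs: the limits of conserved properties

One might hope that a better rule would remove the dependence on $t_H$. To test this, take two outcomes and a single offset. Let $\delta_{\min}$ be the infimum of the expression for $\delta$ in (3-3) over *all* pairs of projectors $G_1+G_2=1$ that commute with $H_\lambda$. These projectors may depend on the offset, the pointer and the state.

> **Theorem 4 (Optimality):** (a) For every $n\ge1$ there are models of dimension $2n$, with $\mathcal N=n$ and $J=\mathbb R$, such that, as $\varepsilon\to0$,
>
> $$\mathbb E\,\ell=\big(\tfrac12+o(1)\big)\sqrt{t_H/\tau},\qquad\mathbb E\,\delta_{\min}\ge\big(\tfrac1\pi-o(1)\big)\sqrt{t_H/\tau}. \tag{7-1}$$
>
> (b) For every $\gamma>0$ there is a sequence of models with $J=\mathbb R$, $\varepsilon/\Delta\to0$ and $t_H/\tau\to\gamma$, such that
>
> $$\mathbb E\,\ell\to\frac12\sqrt{1-e^{-\gamma}},\qquad\mathbb E\,\delta_{\min}\to\frac1\pi\arccos e^{-\gamma/2}. \tag{7-2}$$

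### 7.1 Isolated resonances

*Proof of (a).* Give $H^0$ eigenvalues $a_1,\dots,a_n$ and $b_1,\dots,b_n$ on the two outcomes, with the $n^2$ differences $a_r-b_s$ distinct and in $(0,\Delta)$. Let $P_1VP_2$ be $\varepsilon$ times the unitary Fourier matrix, whose entries have modulus $c=n^{-1/2}$. Let $\rho=1/(2n)$.

When the spectrum is simple, and $p=\|P_1\varphi\|^2$ for each eigenvector $\varphi$,

$$\ell=\frac1n\sum_\varphi p(1-p),\qquad\delta_{\min}=\frac1{2n}\sum_\varphi\min(p,1-p).$$

Put $\lambda_2=a_r-b_s+\varepsilon y$ and let $\varepsilon\to0$ at fixed $y$. By degenerate perturbation theory, the spectrum is eventually simple, and two eigenvectors tend, up to phases of the basis vectors, to those of $\begin{pmatrix}0&c\\c&y\end{pmatrix}$. For these, $p=\frac12\big(1\pm y/\sqrt{y^2+4c^2}\big)$.

Summed over the pair and integrated over $y$, the quantities $p(1-p)$ and $\min(p,1-p)$ give $\pi c$ and $4c$. Fatou's lemma on disjoint neighbourhoods of the $n^2$ resonances yields

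$$\liminf\frac{\mathbb E\,\ell}\varepsilon\ge\frac{\pi\sqrt n}\Delta,\qquad\liminf\frac{\mathbb E\,\delta_{\min}}\varepsilon\ge\frac{2\sqrt n}\Delta .$$

Theorem 2 supplies the matching upper bound for $\ell$. ∎

Thus the constant $\pi$ in (4-3) is sharp for every rank. Taking $F=P_2$ shows that the order of Theorem 3 is optimal up to the factor $\sqrt L$.

### 7.2 A pointer coupled to a clock

*Proof of (b).* On $L^2(\mathbb R/T\mathbb Z)\otimes\mathbb C^2$, with $P_{1,2}=(1\pm\sigma_z)/2$, take

$$H_\lambda=-i\partial_x+(\lambda-x)P_2+\varepsilon\sigma_x,\qquad0\le x<T. \tag{7-3}$$

The first term is an ideal clock with equally spaced levels. We fix $2\pi\varepsilon^2=\gamma$, put $\Delta=T$, and shall let $T\to\infty$.

**Spectrum.** Let $U(x)$ solve $iU'=[(\lambda-x)P_2+\varepsilon\sigma_x]U$ with $U(0)=1$. Let $U(T)u_\pm=e^{-iE_\pm T}u_\pm$, with $u_\pm$ orthonormal. The eigenfunctions of $H_\lambda$ are

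$$\varphi_{\pm,k}(x)=T^{-1/2}e^{i(E_\pm+2\pi k/T)x}\,U(x)u_\pm,\qquad k\in\mathbb Z .$$

The weights $p_\pm=\|P_1\varphi_{\pm,k}\|^2$ do not depend on $k$, and $p_++p_-=1$. So the spectrum consists of two ladders of spacing $2\pi/T$. By (4-1), their displacements during either sweep add up to $T$. We may therefore take $\mathcal N=T^2/(2\pi)+2$, which gives $t_H/\tau\to\gamma$.

**State.** Let $\rho$ be the equal mixture of the vectors $T^{-1/2}e^{2\pi ijx/T}\otimes(1,1)/\sqrt2$, for $j=1,\dots,M$. Then

$$\langle\varphi_{\pm,k}|P_i\rho P_i|\varphi_{\pm,k}\rangle=\frac1{2M}\sum_{j=1}^Mc_{\pm,i}(k-j), \tag{7-4}$$

where the $c_{\pm,i}$ are squared moduli of Fourier coefficients. By Parseval's identity they sum to $\|P_i\varphi_{\pm,0}\|^2$. Hence $\ell=2p_+p_-$.

As $M\to\infty$, the sequence (7-4) differs by $o(1)$ in $\ell^1(\mathbb Z)$ from the one equal to $\|P_i\varphi_{\pm,0}\|^2/(2M)$ for $1\le k\le M$ and to zero elsewhere. When the spectrum is simple, every conserved projector is a sum of eigenprojectors. In that case, therefore, $\delta_{\min}\to\min(p_+,p_-)$.

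**The limit $T\to\infty$.** With $y=x-\lambda$, and up to a scalar phase, the equation for $U$ is the Landau–Zener equation $i\Phi'=(\frac y2\sigma_z+\varepsilon\sigma_x)\Phi$. We use its classical solution (Zener, 1932) in the following form. If $\Phi(0)=1$ and $\vartheta(y)=y^2/4+\varepsilon^2\log|y|$, the limits

$$\Omega_\pm=\lim_{y\to\pm\infty}e^{i\vartheta(y)\sigma_z}\Phi(y)$$

exist, and $S=\Omega_+\Omega_-^{-1}\in SU(2)$ has $|S_{11}|=a:=e^{-\pi\varepsilon^2}=e^{-\gamma/2}$.

Fix $s=\lambda/T\in(0,1)$. Up to a scalar phase and an error $o(1)$, the matrix $U(T)$ equals $e^{-i\vartheta(T-\lambda)\sigma_z}Se^{i\vartheta(-\lambda)\sigma_z}$. Its first entry is $ae^{i\phi}$, where

$$\phi=\arg S_{11}-\frac{T^2}4+\frac{T^2s}2+\varepsilon^2\log\frac s{1-s}. \tag{7-5}$$

A matrix in $SU(2)$ with this first entry has eigenvalues at distance at least $2\sqrt{1-a^2}$. Its eigenvectors have $P_1$-weights $(1\pm z)/2$, with

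$$z=\frac{a|\sin\phi|}{\sqrt{1-a^2\cos^2\phi}} .$$

Hence, for large $T$, the spectrum of $H_\lambda$ is simple and the $u_\pm$ have these weights up to $o(1)$.

The existence of $\Omega_\pm$ implies that $\|P_1U(x)u_\pm\|^2$ is asymptotically constant on each side of $x=\lambda$, outside an interval of length $\sqrt T$ centred there. Its values at $x=0$ and $x=T$ coincide. Therefore $p_\pm=(1\pm z)/2+o(1)$, after ordering the two ladders suitably.

By (7-5) and the Riemann–Lebesgue lemma, $\int_0^1e^{ij\phi}ds\to0$ for every integer $j\ne0$. So $\phi$ becomes uniformly distributed modulo $2\pi$. The averages over a uniform $\phi$ are

$$\Big\langle\frac{1-z^2}2\Big\rangle=\frac12\sqrt{1-a^2},\qquad\Big\langle\frac{1-z}2\Big\rangle=\frac12-\frac1\pi\arcsin a=\frac1\pi\arccos a .$$

Dominated convergence now gives (7-2), provided that $M$ grows sufficiently fast with $T$. ∎

Since $\arccos e^{-\gamma/2}\ge\sqrt{1-e^{-\gamma}}\ge\sqrt{1-e^{-1}}\,\min(1,\sqrt\gamma)$, the second limit in (7-2) is at least $\frac14\min(1,\sqrt\gamma)$. Theorem 2 guarantees $\min(1,\sqrt\gamma)$ for every model. In the worst case, then, the modal-Hamiltonian rule is within a factor of four of the best possible ascription of conserved properties.

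For large $\gamma$ the least possible error approaches $\frac12$, the error of a coin toss, although $\varepsilon/\Delta\to0$. A coupling that is merely small in comparison with the energy scale of the apparatus does not secure a definite reading.

## 8. Conclusions

We have shown that the modal-Hamiltonian account of measurement survives without a conserved pointer, a vanishing interaction or a condition on degeneracies. When $\tau\gg t_H$, the unmodified Actualization Rule gives, for most offsets, a definite value to an observable that nearly agrees with the pointer and nearly has its Born statistics (Sections 4 and 5). A macroscopic magnet meets this condition under all sufficiently weak extensive few-body perturbations (Section 6). The condition cannot be relaxed in general by any interpretation whose definite properties are constants of motion (Section 7).

These results have definite limits. They concern discrete spectra. The observable that is strictly definite is $\tilde R$ rather than $R$. The converse is a worst-case statement, and does not say that every apparatus with $\tau\ll t_H$ fails. Nor have we shown that laboratory instruments satisfy $\tau\gg t_H$: for a system of entropy $\log\mathcal N$, this demands a lifetime exponential in that entropy. Whether they do is a quantitative question on which the adequacy of the interpretation can now be assessed.
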